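\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[left=2cm,top=2.5cm,right=2cm,bottom=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,esint}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rn}{\R^n}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Co}{\mathcal{C}}
\newcommand{\e}{\varepsilon}
\renewcommand{\O}{\Omega}
\renewcommand{\d}{\delta}
\renewcommand{\a}{\alpha}
\renewcommand{\l}{\lambda}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{Sharp $L^p$ Helmholtz--Hodge decompositions for truncated fractional gradients}
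\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We extend the Helmholtz decomposition of Bellido, Cueto, Foss and Radu for truncated fractional gradients to all $L^p$ fields, with no boundary hypothesis on the field. We then refine it to a unique and stable Hodge decomposition whose potentials satisfy a volume constraint. For potentials supported in a Lipschitz subset of $\Rn$, this holds for forms of every degree and all $p$ in a neighbourhood of $[\frac{2n}{n+1},\frac{2n}{n-1}]$. The interval, which is $[\frac32,3]$ for vector fields in $\R^3$, is optimal for every fractional order and every $n\ge2$. On $C^1$ sets all $1<p<\infty$ are allowed, while on convex sets they are not.
\end{abstract}

\section{Introduction}

Models in which derivatives are replaced by integrals over a ball of fixed radius are now common in continuum mechanics, since they admit discontinuous fields and can be posed on bounded domains. One of the operators used for this purpose is the truncated fractional gradient of \cite{BCM},
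\[
D^s_\d u(x)=c_{n,s}\int_{B(x,\d)}\frac{u(x)-u(y)}{|x-y|}\frac{x-y}{|x-y|}\frac{w_\d(x-y)}{|x-y|^{n+s-1}}\,dy,
\]
where $0<s<1$, $\d$ is the horizon and $w_\d$ is a cut-off function. It comes with a divergence $\diver^s_\d$, a curl $\curl^s_\d$ and Sobolev-type spaces $H^{s,p,\d}(\O)$. We ask for which $p$ a field in $L^p(\O)$ splits, in a unique and stable way, into a nonlocal gradient, a nonlocal curl and a harmonic remainder.

\subsection{Motivation. Literature review}

Bellido, Cueto, Foss and Radu \cite[Ths.~6.1 and 6.2]{BCFR} proved that $u=D^s_\d\beta-\curl^s_\d F$ in a bounded set $\O\subset\R^3$ under three hypotheses. The field $u$ belongs to $H^{s,p,\d}(\O,\R^3)$, its nonlocal normal component $\mathcal Nu$ is in $L^p$ of a collar of $\partial\O$, and $u$ has smooth approximations whose normal components converge. For smooth $u$ they show that the splitting is unique and orthogonal \emph{provided} $\mathcal N\curl^s_\d F=0$ \cite[Prop.~6.3]{BCFR}; they do not construct a splitting with this property. Decompositions for other nonlocal operators appear in \cite{DGMS,HT,CW}.

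Two kinds of boundary conditions are in use for $D^s_\d$; see \cite{KS,FLP}. The normal condition just mentioned can be reduced to a local one by the translation method of \cite{CKS,KS}. The other is the volume constraint of the variational theory \cite{BCM,CKS}, which requires the potentials to vanish outside a set $U$, typically $\O$ minus a collar. It is not preserved by that method, and it leads to a nonlocal curl--curl system.

For the scalar fractional Laplacian on Lipschitz sets there is a recent sharp theory \cite{BN,CFR,MY}. In particular, Ma and Yang \cite{MY} find the threshold $p=2+\frac1s$ for $W^{s,p}$ estimates when $n\ge3$. Their proof rests on the boundary Harnack principle, which is not available for systems. In the local case, the optimal range in $\R^3$ is $[\frac32,3]$ \cite{FMM,MiMi}, and for forms in $\Rn$ the range contains $[\frac{2n}{n+1},\frac{2n}{n-1}]$ \cite{McMo}. We know of no earlier $L^p$ theory for the nonlocal curl under a volume constraint.

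\subsection{Main contributions and organization of the paper}

\begin{enumerate}[(i)]
\item The decomposition of \cite{BCFR} holds for every $u\in L^p(\O,\R^3)$, $1<p<\infty$, on every bounded open set. The condition $\mathcal N\curl^s_\d F=0$ can be imposed, with uniqueness, on all Lipschitz domains exactly when $\frac32\le p\le3$ (Theorem~\ref{th:normal}). This part is short and relies on the local theory.
\item Our main result is the Hodge decomposition with potentials supported in a Lipschitz set $U$. It holds for all $p$ in a neighbourhood of $[\frac{2n}{n+1},\frac{2n}{n-1}]$, and for all $1<p<\infty$ if $U$ is $C^1$ (Theorem~\ref{th:hodge} and Corollary~\ref{cor:3d}). The endpoints come from a Liouville theorem at the critical decay rate (Proposition~\ref{prop:liouville}).
\item The interval is optimal for every $s\in(0,1)$ and $n\ge2$ (Theorem~\ref{th:sharp}). Thus the threshold for the nonlocal curl in $\R^3$ is $3$ for every $s$, strictly below the scalar threshold $2+\frac1s$. For large $p$ the decomposition fails even on convex sets.
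\end{enumerate}

{\bf Organization of the paper.} Section~\ref{se:prelim} fixes the setting. Section~\ref{se:reg} contains the regularity theory, Section~\ref{se:hodge} the decompositions and Section~\ref{se:sharp} the counterexamples. After the Conclusions, an Appendix proves two auxiliary lemmas.

\section{Preliminaries}\label{se:prelim}

\subsection{Notation}

Throughout, $n\ge2$, $0<s<1$, $\d>0$, $1<p<\infty$, $p'=p/(p-1)$, and $\O\subset\Rn$ is bounded and open. Functions on $\O$ are extended by zero. We write $x=(x',x_n)$, $B_r=B(0,r)$, $\tau_hv=v(\cdot-h)$ and $\widehat v(\xi)=\int v(x)e^{-2\pi ix\cdot\xi}dx$. The multiplier with symbol $|2\pi\xi|^t$ is $|D|^t$. For an open set $O$,
\[
O_\d=O+B_\d,\qquad O_{-\d}=\{x\in O:\dist(x,\partial O)>\d\},\qquad O^e=\Rn\setminus\overline O,
\]
and $\Gamma_{\pm\d}=\O_\d\setminus\O_{-\d}$. The Bessel potential spaces on $\Rn$ are $H^{t,p}$, with $H^t=H^{t,2}$, and $\widetilde H^{t,p}(O)$ is the subspace of elements supported in $\overline O$.

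For $L\ge0$, the class $\U_L$ consists of $\emptyset$, $\Rn$ and the epigraphs $\{x_n>\varphi(x')\}$ of $L$-Lipschitz functions. It is invariant under translations and dilations. With $K=\{h:h_n>L|h'|\}$, its members satisfy $\overline U+K\subset U$ and $U^e-K\subset U^e$. A \emph{Lipschitz set} with constant $L$ is a bounded open set that coincides with a rotated member of $\U_L$ inside each ball of some fixed radius $r_0$. For a $C^1$ set any $L>0$ can be used. For Lipschitz sets and for members of $\U_L$, the space $C_c^\infty(U)$ is dense in $\widetilde H^{t,p}(U)$.

\subsection{Nonlocal operators and functional spaces}

The cut-off $w_\d(x)=\bar w_\d(|x|)$ belongs to $C_c^\infty(B_\d)$, is radially nonincreasing, and equals a positive constant near $0$, which we normalize to $1$. With $c_{n,s}$ the constant of the Riesz fractional gradient, set
\[
Q(x)=Q^s_\d(x)=c_{n,s}\int_{|x|}^\infty\bar w_\d(r)\,r^{-n-s}\,dr.
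\]
This function is integrable and has compact support in $B_\d$. By \cite{BCM,CKS} (see also \cite[Sec.~2.3]{KS}),
\begin{equation}\label{eq:Q}
\widehat Q\text{ is smooth and positive, and }\widehat Q(\xi)-|2\pi\xi|^{s-1}\text{ is a Schwartz function for }|\xi|\ge1.
\end{equation}
By Mikhlin's theorem, convolution with $Q$ is therefore an isomorphism $H^{t,p}\to H^{t+1-s,p}$. We call its inverse $\mathcal P$. The space $H^{s,p,\d}(\O)$ is the closure of $C_c^\infty(\Rn)$ for the norm $\|\beta\|_{L^p(\O_\d)}+\|D^s_\d\beta\|_{L^p(\O)}$. It contains the restrictions of functions in $H^{s,p}$, and its elements satisfy $Q*\beta\in W^{1,p}(\O)$ and $D^s_\d\beta=\nabla(Q*\beta)$; see \cite[Sec.~2.2]{BCFR}.

\begin{definition}
Let $d$ be the exterior derivative on forms with values in $\Lambda^k=\Lambda^k\Rn$, and $d^*$ its formal adjoint. The truncated operators and their Riesz counterparts are
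\[
d^s_\d=d(Q*\cdot),\qquad d^{s,*}_\d=d^*(Q*\cdot),\qquad d^s=d|D|^{s-1},\qquad d^{s,*}=d^*|D|^{s-1}.
\]
For $1\le k\le n$ and $O$ open, $Y(O)$ is the closure of $d^sC_c^\infty(O,\Lambda^{k-1})$ in $L^2(\Rn,\Lambda^k)$, and $\Pi_O$ is the orthogonal projection onto $Y(O)$.
\end{definition}

In $\R^3$, the operator $d^s_\d$ acts on forms of degree $0,1,2$ as $D^s_\d,\curl^s_\d,\diver^s_\d$. (The curl in \cite{BCFR} has the opposite sign, which is immaterial.) Note that $w\perp Y(O)$ if and only if $d^{s,*}w=0$ in $O$, and that every $v\in Y(O)$ satisfies
\begin{equation}\label{eq:Y}
dv=0\ \text{ in }\Rn,\qquad |D|^{1-s}v=0\ \text{ in }O^e.
\end{equation}
For $O\in\U_L$ the converse holds, by Lemma~\ref{le:epi}.

Long range interactions are measured by
\[
T_r(v)=\sup_{R\ge r}\Big(\fint_{B_R}|v|^2\Big)^{1/2}.
\]
Away from the origin, the kernels of $|D|^{1-s}$ and $d^{s,*}$ are smooth and homogeneous of degrees $-n-1+s$ and $-n-s$. So these operators act, in the sense of distributions, on every $v$ with $T_1(v)<\infty$. If $v=0$ in $B_{2r}$, then for all $j\ge0$,
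\begin{equation}\label{eq:tail}
r^{1-s+j}\big|\nabla^j|D|^{1-s}v\big|+r^{s+j}|\nabla^jd^{s,*}v|\le C_jT_r(v)\quad\text{in }B_r.
\end{equation}
A multiplier that is smooth off the origin and homogeneous of positive degree is the sum of a classical pseudodifferential operator and a multiplier with bounded, compactly supported symbol. Splitting a form $z$ at $\partial B_2$, and using \eqref{eq:tail} and interior elliptic regularity, we get for $0<\rho\le1$
\begin{equation}\label{eq:int}
|D|^{1-s}z=0\text{ in }B_\rho\quad\Longrightarrow\quad\|z\|_{C^1(B_{\rho/2})}+\|d^{s,*}z\|_{C^1(B_{\rho/2})}\le C_\rho T_1(z).
\end{equation}

Finally, we recall two results of Costabel and McIntosh \cite[Sec.~3 and Th.~1.1]{CM}.

\begin{theo}\label{th:CM}
Let $1\le k\le n$ and $t\in\R$.
\begin{enumerate}[a)]
\item For each ball $B'$ there is a linear operator $\mathcal R$ on distributional $k$-forms with the following properties. If $O\supset B'$ is open, bounded and convex, then $(\mathcal RJ)|_O$ depends only on $J|_O$, the map $\mathcal R:H^t(O,\Lambda^k)\to H^{t+1}(O,\Lambda^{k-1})$ is bounded, and $d\mathcal RJ=J$ whenever $dJ=0$.
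\item For each Lipschitz set $U$ there is a finite dimensional space $\mathcal Z$ of smooth forms, independent of $t$ and $p$, such that
\[
\{J\in\widetilde H^{t,p}(U,\Lambda^k):dJ=0\}=d\widetilde H^{t+1,p}(U,\Lambda^{k-1})\oplus\mathcal Z.
\]
\end{enumerate}
\end{theo}

\section{Boundary regularity for the fractional div--curl system}\label{se:reg}

In this section we work with the Riesz operators, which are scale invariant. We fix $1\le k\le n$ and put $\gamma=\frac{n-1}2$.

\begin{theo}\label{th:riesz}
There is $p_0=p_0(n,s,L)>\frac{2n}{n-1}$, with $p_0\to\infty$ as $L\to0$, such that for every Lipschitz set $U$ with constant $L$ and every $2<p<p_0$,
\[
\|\Pi_Uf\|_{L^p}\le C\big(\|f\|_{L^p}+\|f\|_{L^2}\big),\qquad f\in L^p\cap L^2(\Rn,\Lambda^k).
\]
\end{theo}

The theorem will follow from estimates for local solutions.

\begin{definition}
Let $U\in\U_L$. A pair $(v,g)$ is a \emph{solution in $B_r$} for $U$ if
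\[
N_r=N_r(v,g):=T_r(v)+r^s\|g\|_{L^\infty(B_r)}+r^{1+s}\|\nabla g\|_{L^\infty(B_r)}<\infty
\]
and the $k$-form $v$ satisfies
\[
dv=0\ \text{ in }\Rn,\qquad|D|^{1-s}v=0\ \text{ in }B_r\cap U^e,\qquad d^{s,*}v=g\ \text{ in }B_r\cap U.
\]
We call $v$ an \emph{entire solution} if $(v,0)$ is a solution in every $B_r$.
\end{definition}

The rescaled pair $(v(r\cdot),r^sg(r\cdot))$ is a solution in $B_1$ for $U/r$, and its $N_1$ equals $N_r(v,g)$.

\subsection{Half a derivative}

We adapt the one-sided difference quotients of Savar\'e \cite{Sa}, used for the fractional Laplacian in \cite{BN}.

\begin{lem}\label{le:half}
There are $c\in(0,\frac14)$ and $C,C_0>0$, depending only on $n,s,L$, such that every solution in $B_r$ satisfies
\begin{align}
\Big(\fint_{B_{cr}}|\tau_hv-v|^2\Big)^{1/2}&\le C\Big(\frac{|h|}r\Big)^{1/2}N_r,&&|h|\le cr,\label{eq:half}\\
N_{\theta r}&\le C_0\theta^{-\gamma}N_r,&&0<\theta\le1.\label{eq:crit}
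\end{align}
\end{lem}

\begin{proof}
We may assume $r=1$ and $N_1=1$.

\emph{Part 1. A local potential.} The form $J=|D|^{1-s}v$ is closed, and $\|J\|_{H^{s-1}(B_1)}\le C$ by \eqref{eq:tail}. Choose $\rho=\rho(L)<\frac14$ so that $B_\rho-B'\subset K$, where $B'=B(-e_n/2,\rho)$. Let $F=\mathcal RJ$ as in Theorem~\ref{th:CM}~a). Then $dF=J$ in $B_1$ and $\|F\|_{H^s(B_1)}\le C$. If $B''\subset B_\rho\cap U^e$ is a ball, the convex hull of $B'\cup B''$ lies in $B_1\cap U^e$, where $J=0$. Hence $F=0$ in $B_\rho\cap U^e$.

\emph{Part 2. Localization.} Take $\eta\in C_c^\infty(B_\rho)$ equal to $1$ on $B_{\rho/2}$, and $\chi\in C_c^\infty(B_{\rho/4})$ equal to $1$ on $B_{\rho/8}$. Put $\mathcal L=d^{s,*}d^s$ and $z=v-d^s(\eta F)$. Since $|D|^{1-s}z=0$ in $B_{\rho/2}$, \eqref{eq:int} shows that $g_1=g-d^{s,*}z$ is bounded in $W^{1,\infty}(B_{\rho/4})$. Moreover $\mathcal L(\eta F)=g_1$ in $B_{\rho/4}\cap U$. Thus $F_1=\chi F\in\widetilde H^{s,2}(U)$ satisfies
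\[
\mathcal LF_1=G:=\chi g_1+[\mathcal L,\chi](\eta F)\quad\text{in }U.
\]
The commutator has order $2s-1$, so $\|G\|_{H^{1-s}}\le C$.

\emph{Part 3. Translations.} Let $w=d^sF_1$ and $h\in K$. Then $F_1-\tau_hF_1\in\widetilde H^{s,2}(U)$ is an admissible test form, and
\[
\|w-\tau_hw\|_{L^2}^2=2\langle w,w-\tau_hw\rangle=2\langle G,F_1-\tau_hF_1\rangle\le C\|F_1-\tau_hF_1\|_{H^{s-1}}\le C|h|.
\]
Every $h\in\Rn$ is a difference of two vectors of $K$ of length at most $C|h|$, so the bound holds for all $h$. By \eqref{eq:int}, $v-w$ is bounded in $C^1(B_{\rho/16})$. This gives \eqref{eq:half} with $c=\rho/32$.

In particular, the $L^2$ mean oscillation of $v$ on $B_\theta$ is at most $C\theta^{1/2-n/2}=C\theta^{-\gamma}$ for $\theta\le c/2$. Adding the differences of the means over dyadic balls gives \eqref{eq:crit}.
\end{proof}

\begin{lem}\label{le:comp}
Let $(v_j,g_j)$ be solutions in $B_{R_j}$ for $U_j\in\U_{L_j}$, where $R_j\to\infty$ and $L_j\to L$. Assume that $N_R(v_j,g_j)\le CR^{-\sigma}$ for $1\le R\le R_j$ and some $\sigma>0$. Then a subsequence of $v_j$ converges in $L^2_{\rm loc}$ and in $\mathcal S'$ to an entire solution $v$ for some $U\in\U_L$, and $N_R(v_j,g_j)\to T_R(v)$ for each $R\ge1$.
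\end{lem}

\begin{proof}
Compactness in $L^2_{\rm loc}$ follows from \eqref{eq:half}. The hypothesis with $R=R_j$ gives $g_j\to0$ in $W^{1,\infty}_{\rm loc}$. The bound $T_R(v_j)\le CR^{-\sigma}$ makes the tails uniformly small, so $T_R(v_j)\to T_R(v)$, and $v_j$, $|D|^{1-s}v_j$, $d^{s,*}v_j$ converge in $\mathcal S'$. By Arzel\`a--Ascoli, along a subsequence there is $U\in\U_L$ such that each compact subset of $U$, respectively $U^e$, eventually lies in $U_j$, respectively $U_j^e$. Hence the equations pass to the limit.
\end{proof}

\subsection{Two Liouville theorems}

Lemma~\ref{le:half} alone would give Theorem~\ref{th:riesz} for $p<\frac{2n}{n-1}$. To pass the endpoint we show that the rate in \eqref{eq:crit} is never attained.

\begin{prop}\label{prop:liouville}
Let $L>0$. No entire solution for a set of $\U_L$ satisfies, for some $C\ge1$,
\begin{equation}\label{eq:two}
C^{-1}R^{-\gamma}\le T_R(v)\le CR^{-\gamma}\qquad\text{for all }R\ge1.
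\end{equation}
\end{prop}

\begin{proof}
Suppose that $v$ does.

\emph{Part 1. The Fourier transform.} Letting $r\to\infty$ in \eqref{eq:half} gives
\[
\psi(h):=\|\tau_hv-v\|^2_{L^2(\Rn)}\le C|h|.
\]
So $\widehat v$ coincides on $\Rn\setminus\{0\}$ with a function $V$, and the measure $\mu=|V|^2d\xi$ satisfies
\begin{equation}\label{eq:mu}
\psi(h)=\int|e^{2\pi ih\cdot\xi}-1|^2\,d\mu,\qquad\mu(\{|\xi|>\l\})\le C/\l.
\end{equation}
The second bound is obtained by averaging over $|h|\le1/\l$. It yields $\int_{\l<|\xi|<2\l}|V|\le C\l^\gamma$, so $V\in L^1+L^2$. The difference between $v$ and the inverse transform of $V$ is a polynomial, which vanishes because $T_R(v)\to0$. Thus $\widehat v=V$.

\emph{Part 2. Orthogonal increments.} Let $h,h'\in K$, so that $U+h+h'\subset U+h\subset U$. By Lemma~\ref{le:epi}, $\tau_hv-\tau_{h+h'}v\in Y(U+h)$. Also $d^{s,*}(v-\tau_hv)=0$ in $U+h$, that is, $v-\tau_hv\perp Y(U+h)$. Therefore
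\begin{equation}\label{eq:add}
\psi(h+h')=\psi(h)+\psi(h'),\qquad h,h'\in K.
\end{equation}

\emph{Part 3. We may assume that $V=0$ in $\mathcal G=\{|\xi'|>L|\xi_n|\}$.} For $R\ge1$, the forms $v_R=R^\gamma v(R\cdot)$ are entire solutions satisfying \eqref{eq:two} with the same constant. Their measures are $\mu_R(E)=R^{-1}\mu(E/R)$. Let $\bar\mu$ be a vague limit point, on $\Rn\setminus\{0\}$, of $\frac1m\int_0^m\mu_{e^t}\,dt$ as $m\to\infty$. It is invariant under the same rescaling, so in polar coordinates $\bar\mu=\l^{-2}d\l\,d\nu(\omega)$ for a finite measure $\nu$ on the sphere. The bound in \eqref{eq:mu} is uniform in $R$, so \eqref{eq:add} passes to the limit. The integral in \eqref{eq:mu}, computed with $\bar\mu$, is a fixed multiple of $\int|h\cdot\omega|\,d\nu$. Hence
\[
\int\big(|h\cdot\omega|+|h'\cdot\omega|-|(h+h')\cdot\omega|\big)\,d\nu(\omega)=0,\qquad h,h'\in K.
\]
The integrand is nonnegative. Given $\omega_0\in\mathcal G$ there are $h,h'\in K$ with $h\cdot\omega_0>0>h'\cdot\omega_0$, and then it is positive near $\omega_0$. So $\bar\mu(\mathcal G)=0$, which implies $\inf_{R\ge1}\mu_R(E)=0$ for each compact $E\subset\mathcal G$. Choose $R_j\ge1$ with $\mu_{R_j}\to0$ on compact subsets of $\mathcal G$. By Lemma~\ref{le:comp}, a subsequence of $v_{R_j}$ converges to an entire solution that satisfies \eqref{eq:two} and whose Fourier transform vanishes in $\mathcal G$. We rename it $v$, and its set $U$. Part 1 applies to it.

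\emph{Part 4. Reduction to plane waves.} Since $dv=0$, we have $dd^{s,*}v=|D|^{1+s}v$. The equations therefore imply, for scalar test functions,
\begin{equation}\label{eq:pair}
\int|\xi|^{1-s}V\,\overline{\widehat\phi}=0\quad(\phi\in C_c^\infty(U^e)),\qquad\int|\xi|^{1+s}V\,\overline{\widehat\phi}=0\quad(\phi\in C_c^\infty(U)).
\end{equation}
If $\phi\in C_c^\infty(U^e)$ and $j<n$, then $\phi_T=\int_0^T(1-\frac tT)\,\partial_j\phi(\cdot+te_n)\,dt$ is also in $C_c^\infty(U^e)$, and
\[
\widehat{\phi_T}=-\frac{\xi_j}{\xi_n}\Big(1-\frac1T\int_0^Te^{2\pi it\xi_n}dt\Big)\widehat\phi.
\]
As $|\xi_j/\xi_n|\le L$ a.e.\ where $V\ne0$, we may let $T\to\infty$ by dominated convergence. The same works in $U$ with $-e_n$ in place of $e_n$. Thus $(\xi_j/\xi_n)V$ satisfies \eqref{eq:pair}, and by iteration so does $P(\xi'/\xi_n)V$ for every polynomial $P$. Write $\xi=t\omega$ with $\omega=(\eta,1)$, $|\eta|\le L$. The Weierstrass theorem shows that for each $\phi\in C_c^\infty(U^e)$ (upper sign) or $\phi\in C_c^\infty(U)$ (lower sign),
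\begin{equation}\label{eq:line}
\int_\R|t|^{n\mp s}V(t\omega)\,\overline{\widehat\phi(t\omega)}\,dt=0\qquad\text{for a.e. }\eta.
\end{equation}

\emph{Part 5. Conclusion.} If $U$ is $\emptyset$ or $\Rn$, then \eqref{eq:pair} gives $V=0$, contrary to \eqref{eq:two}. So let $U$ be the epigraph of $\varphi$. Let $\phi_\e$, with $1/\e\in\mathbb N$, be even mollifiers supported in $B_\e$. For a.e.\ $\eta$ the function
\[
f(y)=\int_\R|t|^{n-s}V(t\omega)\widehat{\phi_\e}(t\omega)e^{2\pi ity}\,dt
\]
is smooth and bounded together with its derivatives. Apply \eqref{eq:line} to $\tau_x\phi_\e$ with $x$ rational. By continuity, for a.e.\ $\eta$ we have $f(x\cdot\omega)=0$ if $\overline{B(x,\e)}\subset U^e$, and $(|D|^{2s}f)(x\cdot\omega)=0$ if $\overline{B(x,\e)}\subset U$.

The function $\varphi(x')+\eta\cdot x'$ is constant for at most one $\eta$. For any other $\eta$ there are $x^+\in U$ and $x^-\in U^e$ with $y^+:=x^+\cdot\omega<y^-:=x^-\cdot\omega$. For small $\e$, then, $f=0$ on $(-\infty,y^-]$ and $|D|^{2s}f=0$ on $[y^+,\infty)$. On $(-\infty,y^-)$ the function $|D|^{2s}f(y)$ is a multiple of $\int_{y^-}^\infty f(z)(z-y)^{-1-2s}dz$, so it is real analytic. It vanishes on $(y^+,y^-)$, and hence on all of $\R$. Thus $V(t\omega)\widehat{\phi_\e}(t\omega)=0$ for a.e.\ $t$. Letting $\e\to0$ we obtain $V=0$ a.e., contrary to \eqref{eq:two}.
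\end{proof}

\begin{lem}\label{le:flat}
If $v$ is an entire solution for $U\in\U_0$ and $T_R(v)\to0$ as $R\to\infty$, then $v=0$.
\end{lem}

\begin{proof}
By \eqref{eq:half}, every entire solution $w$ satisfies $T_R(\tau_hw-w)\le C(|h|/R)^{1/2}T_R(w)$ for $R\ge|h|$. If $h_n=0$, then $\tau_hw-w$ is again an entire solution for $U$. So every $n$-fold horizontal difference of $v$ has $T_R=o(R^{-n/2})$, and hence vanishes. If $v\ne0$, let $w$ be a nonzero horizontal difference of $v$ of maximal order, possibly $v$ itself. Then $w$ depends only on $x_n$, and for vertical $h$ the same inequality gives $\int_{-R/2}^{R/2}|\tau_hw-w|^2dx_n\le C|h|T_R(w)^2\to0$. So $w$ is constant, and $T_R(w)\to0$ forces $w=0$, a contradiction.
\end{proof}

\subsection{Higher integrability}

We turn the Liouville theorems into estimates by a blow-up argument in the manner of Simon \cite{Si}.

\begin{prop}\label{prop:RH}
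For each $L>0$ there is $\sigma=\sigma(n,s,L)\in(0,\gamma)$, with $\sigma\to0$ as $L\to0$, such that all solutions in $B_r$ satisfy
\begin{equation}\label{eq:decay}
N_{\theta r}\le C\theta^{-\sigma}N_r\quad(0<\theta\le1),\qquad\Big(\fint_{B_{cr}}|v|^q\Big)^{1/q}\le C_qN_r\quad\Big(2<q<2+\frac1\sigma\Big).
\end{equation}
\end{prop}

\begin{proof}
\emph{Part 1. Fixed $L$.} Let $S(\theta)$ be the supremum of $N_\theta/N_1$ over nonzero solutions in $B_1$ for sets of $\U_L$. By scaling, $S(\theta\theta')\le S(\theta)S(\theta')$. In view of \eqref{eq:crit}, the first estimate holds with some $\sigma<\gamma$ as soon as $S(\theta)<\theta^{-\gamma}$ for one $\theta\in(0,1)$. If this never happens, there are solutions in $B_j$, $j\ge2$, with $N_j=j^{-\gamma}$ and $N_1\ge\frac12$. By \eqref{eq:crit} they satisfy
\[
(2C_0)^{-1}R^{-\gamma}\le N_R\le C_0R^{-\gamma},\qquad1\le R\le j.
\]
Lemma~\ref{le:comp} then produces a solution excluded by Proposition~\ref{prop:liouville}.

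\emph{Part 2. Small $L$.} Fix $\sigma>0$ and suppose that the first estimate fails for every $L=1/j$. Then there are solutions in $B_1$, for sets of $\U_{1/j}$, with $N_1=1$ and $\theta_j^\sigma N_{\theta_j}\ge j$. Choose $r_j\in[\theta_j,1]$ at which $r^\sigma N_r$ is at least half its supremum over $[\theta_j,1]$. By \eqref{eq:crit}, $r_j\to0$. Rescaling by $r_j$ and normalizing, we get solutions with $N_1=1$ and $N_R\le2R^{-\sigma}$ for $1\le R\le1/r_j$. Their limit in Lemma~\ref{le:comp} contradicts Lemma~\ref{le:flat}.

\emph{Part 3. The $L^q$ bound.} Let $r=1$ and $N_1=1$, and let $v_\e$ be the mollification of $v$ at scale $\e\le c$. By \eqref{eq:half}, $\|v_\e-v\|_{L^2(B_c)}\le C\e^{1/2}$. For $x\in B_c$, the translate of $(v,g)$ by $-x$ is a solution in $B_{1/2}$ with $N_{1/2}\le C$. So the first estimate gives $\|v_\e\|_{L^\infty(B_c)}\le C\e^{-\sigma}$. Hence
\[
\|v_\e-v_{\e/2}\|^q_{L^q(B_c)}\le C\e^{1-\sigma(q-2)}.
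\]
The exponent is positive, and we sum the norms over $\e=2^{-j}c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:riesz}]
We use the good-$\l$ method of \cite{CP,Sh}. Let $p_0=2+1/\sigma$, which exceeds $2+1/\gamma=\frac{2n}{n-1}$, and fix $p<q<p_0$. Put $v=\Pi_Uf$ and $O_\l=\{M(|v|^2)>\l\}$, where $M$ is the uncentred maximal operator. Then $|O_\l|\le C\|f\|_{L^2}^2/\l$. So for $\l\ge\l_0:=C\|f\|_{L^2}^2$, with $C$ large, every Whitney cube of $O_\l$ has diameter at most $cr_0/2$.

Let $P$ be such a cube, of diameter $r$, and take its centre as origin. Suppose that $P$ contains a point where $M(|f|^2)\le\e\l$, with $\e\le1$. Then $T_r(f)^2\le C\e\l$, while $T_r(v)^2\le C\l$ by the Whitney property. Set $R=2r/c$, $f_1=f\chi_{B_{2R}}$, $f_2=f-f_1$ and $v_i=\Pi_Uf_i$. We have $\|v_1\|_{L^2}^2\le C\e\l|P|$. After a rotation, $(v_2,d^{s,*}f_2)$ is a solution in $B_R$, and $N_R^2\le C\l$ by \eqref{eq:tail}. So \eqref{eq:decay} gives $\int_{B_{2r}}|v_2|^q\le C\l^{q/2}|P|$.

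For $A$ large, the bound on $T_r(v)$ implies $M(|v|^2\chi_{B_{2r}})>A\l$ on $P\cap O_{A\l}$. The weak type bounds for $M$ in $L^1$ and $L^{q/2}$ yield $|P\cap O_{A\l}|\le C(\e+A^{-q/2})|P|$. Summing over the cubes,
\[
|O_{A\l}|\le C(\e+A^{-q/2})|O_\l|+|\{M(|f|^2)>\e\l\}|,\qquad\l\ge\l_0.
\]
Choose $A$ and then $\e$ so that $CA^{p/2}(\e+A^{-q/2})\le\frac12$. Multiply by $\l^{p/2-1}$, integrate over $(\l_0,\l_1)$, absorb the first term on the right, and let $\l_1\to\infty$. Since $p>2$, the levels below $A\l_0$ contribute at most $C\|f\|_{L^2}^p$. We obtain $\int_0^\infty\l^{p/2-1}|O_\l|\,d\l\le C(\|f\|^p_{L^p}+\|f\|^p_{L^2})$, as required.
\end{proof}

\section{Nonlocal Helmholtz--Hodge decompositions}\label{se:hodge}

\subsection{The normal boundary condition}

The normal operator of \cite{BCFR} is
\[
\mathcal Nv(x)=c_{n,s}\,{\rm pv}\!\int_\O v(y)\cdot\frac{x-y}{|x-y|^{n+s+1}}\,w_\d(x-y)\,dy=-\diver^s_\d(\chi_\O v)(x),\qquad x\in\Gamma_{\pm\d}.
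\]
So the conditions $\diver^s_\d v=0$ in $\O_{-\d}$ and $\mathcal Nv=0$ in $\Gamma_{\pm\d}$ together say that
\begin{equation}\label{eq:N}
\diver^s_\d(\chi_\O v)=0\quad\text{in }\Rn.
\end{equation}
For $v\in L^p$ we understand this in the sense of distributions. It means that $v$ annihilates $D^s_\d H^{s,p',\d}(\O)$.

\begin{theo}\label{th:normal}
Let $\O\subset\R^3$ be bounded and open.
\begin{enumerate}[a)]
\item For each $u\in L^p(\O,\R^3)$ there are $\beta$ and $F$, depending linearly on $u$, with
\[
u=D^s_\d\beta-\curl^s_\d F\ \text{ in }\O,\qquad\|\beta\|_{H^{s,p,\d}(\O)}+\|F\|_{H^{s,p,\d}(\O)}\le C\|u\|_{L^p(\O)}.
\]
\item If $\O$ is a Lipschitz domain, there is $\e>0$ such that for $\frac32-\e<p<3+\e$ one may also require $v=\curl^s_\d F$ to satisfy \eqref{eq:N}. The two terms are then unique, independent of $s$ and $\d$, and orthogonal in $L^2(\O)$ if $p\ge2$. All $p$ are allowed if $\O$ is $C^1$ or convex. For each $p\notin[\frac32,3]$, existence or uniqueness fails on some Lipschitz domain.
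\end{enumerate}
\end{theo}

\begin{proof}
\emph{Part a).} Let $W$ be the Newtonian potential of $u$, so that $u=\nabla\diver W-\curl\curl W$. Take $\chi\in C_c^\infty(\R^3)$ equal to $1$ on $\O$. By the Calder\'on--Zygmund inequality, $\chi\diver W$ and $\chi\curl W$ are bounded in $H^{1,p}$ by $C\|u\|_{L^p}$. Set $\beta=\mathcal P(\chi\diver W)$ and $F=\mathcal P(\chi\curl W)$. Note that $\beta=0$ if $\diver(\chi_\O u)=0$ in $\R^3$.

\emph{Part b).} Since $\widehat Q>0$, condition \eqref{eq:N} is equivalent to $\diver(\chi_\O v)=0$, which defines the classical solenoidal space $L^p_\sigma(\O)$. By Part a), each element of $L^p_\sigma(\O)$ is a nonlocal curl, with an estimate. Applying $\mathcal P$ to a Sobolev extension shows, as in \cite{KS}, that $D^s_\d H^{s,p,\d}(\O)=\nabla W^{1,p}(\O)$, again with an estimate. The statement is therefore equivalent to $L^p=\nabla W^{1,p}(\O)\oplus L^p_\sigma(\O)$. This classical decomposition holds and fails as asserted, by \cite[Secs.~11 and 12]{FMM} for Lipschitz and $C^1$ domains and by \cite{GS} for convex ones.
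\end{proof}

\subsection{The volume constraint}

Let now $U$ be a Lipschitz set with $U_\d\subset\O$. The usual choice is $U=\O_{-\d}$, which is Lipschitz if $\O$ is convex, or if $\O$ is Lipschitz and $\d$ is small. It is $C^2$ if $\O$ is $C^2$ and $\d$ is small.

\begin{theo}[\textbf{Hodge decomposition}]\label{th:hodge}
There is $p_0>\frac{2n}{n-1}$, depending only on $n$, $s$ and the Lipschitz constant of $U$, such that the following holds for $p_0'<p<p_0$ and $0\le k\le n$. Every $u\in L^p(\O,\Lambda^k)$ can be written as
\begin{equation}\label{eq:hodge}
u=d^s_\d F+d^{s,*}_\d G+h,\qquad F,G\in\widetilde H^{s,p}(U),\qquad d^s_\d h=0\ \text{ and }\ d^{s,*}_\d h=0\ \text{ in }U,
\end{equation}
with
\[
\|F\|_{H^{s,p}}+\|G\|_{H^{s,p}}+\|h\|_{L^p(\O)}\le C\|u\|_{L^p(\O)}.
\]
The three terms are unique, and they are mutually orthogonal in $L^2(\O)$ if $p\ge2$. If $U$ is $C^1$, this holds for all $1<p<\infty$.
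\end{theo}

\begin{proof}
Let $p_0$ be given by Theorem~\ref{th:riesz}, taking the smallest value over all degrees.

\emph{Part 1. Closed range.} For $k\ge1$ let $E^p=d^s_\d\widetilde H^{s,p}(U,\Lambda^{k-1})$. Its elements are supported in $U_\d\subset\O$. By Theorem~\ref{th:CM}~b), $d\widetilde H^{s,p}(U)$ is the range of a bounded operator and has finite codimension in a closed subspace of $H^{s-1,p}$, so it is closed. Hence $E^p$ is closed in $L^p$. By the open mapping theorem, each $e\in E^p$ has a potential with $\|F\|_{H^{s,p}}\le C\|e\|_{L^p}$. As $U$ is bounded, $E^p\subset E^q$ for $q<p$. As $\mathcal Z$ does not depend on $p$, we also have $E^2\cap L^p=E^p$ for $p>2$.

\emph{Part 2. The projection.} Let $\Pi^\d$ be the orthogonal projection onto $E^2$. Let $\mathcal M$ be the multiplier with symbol $|2\pi\xi|^{1-s}\widehat Q(\xi)$, so that $d^s_\d=\mathcal Md^s$. By \eqref{eq:Q}, $\mathcal M$ is self-adjoint and bounded on $L^p$. The symbol of $I-\mathcal M^2$ is bounded and rapidly decreasing, so this operator maps $L^2$ to $L^2\cap L^\infty$.

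Let $2<p<p_0$ and $u\in L^p(\O,\Lambda^k)$. By Part 1, $\Pi^\d u=\mathcal Mv$ with $v=d^sF\in Y(U)$ and $\|v\|_{L^2}\le C\|u\|_{L^2}$. The relation $u-\mathcal Mv\perp E^2$ means that $\mathcal Mu-\mathcal M^2v\perp Y(U)$, that is,
\[
v=\Pi_U\big(\mathcal Mu+(I-\mathcal M^2)v\big).
\]
Theorem~\ref{th:riesz} now gives $\|\Pi^\d u\|_{L^p}\le C\|v\|_{L^p}\le C\|u\|_{L^p}$. By duality, $\Pi^\d$ is bounded on $L^p(\O)$ for $p_0'<p<p_0$. By Part 1 and density, it is a projection onto $E^p$. Its kernel is the annihilator of $E^{p'}$, namely $\{u:d^{s,*}_\d u=0\text{ in }U\}$. For $k=0$ we put $\Pi^\d=0$.

\emph{Part 3. The decomposition.} Conjugating by the Hodge star, we obtain a bounded projection $\Pi^\d_*$ onto $d^{s,*}_\d\widetilde H^{s,p}(U)$ with kernel $\{u:d^s_\d u=0\text{ in }U\}$. Since $d^2=0$, the range of each of the two projections lies in the kernel of the other. So $u=\Pi^\d u+\Pi^\d_*u+h$ has the form \eqref{eq:hodge}. Applying the projections to \eqref{eq:hodge} proves uniqueness, and their self-adjointness gives orthogonality. For $C^1$ sets we let $L\to0$.
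\end{proof}

\begin{cor}\label{cor:3d}
Let $n=3$ and $p_0'<p<p_0$; in particular, any $p\in[\frac32,3]$ is allowed. Every $u\in L^p(\O,\R^3)$ splits, with unique terms and with the estimate of Theorem~\ref{th:hodge}, as
\begin{equation}\label{eq:3d}
u=D^s_\d\beta_0-\curl^s_\d F_0+h,\qquad\beta_0,F_0\in\widetilde H^{s,p}(U),\qquad\diver^s_\d h=0,\ \ \curl^s_\d h=0\ \text{ in }U.
\end{equation}
If Theorem~\ref{th:normal}~b) applies and gives $h=D^s_\d\beta_1-\curl^s_\d F_1$, then $\beta_0+\beta_1$ and $F_0+F_1$ are potentials for the corresponding decomposition of $u$. For $p\ge2$ the four terms are mutually orthogonal.
\end{cor}

\begin{proof}
The first assertion is the case $k=1$ or, equivalently, $k=2$. For the others, note that $\curl^s_\d F_0$ is supported in $\O$, so it satisfies \eqref{eq:N}. Hence both curls are orthogonal to both gradients. The two remaining relations follow because $h$ is orthogonal to $D^s_\d\beta_0$ and $\curl^s_\d F_0$.
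\end{proof}

\section{Optimality of the exponents}\label{se:sharp}

We say that a decomposition \emph{fails} in $L^p$ if some $u\in L^p$ does not admit it, or if its terms are not unique.

\begin{theo}\label{th:sharp}
Let $0<s<1$ and $\d>0$.
\begin{enumerate}[a)]
\item Let $p\notin[\frac{2n}{n+1},\frac{2n}{n-1}]$ and $k=\lfloor\frac{n+3}2-s\rfloor$. There is a Lipschitz set $U\subset\Rn$ such that \eqref{eq:hodge} fails in $L^p(\O,\Lambda^k)$ for every $\O\supset U_\d$. In particular, for each $p\notin[\frac32,3]$, \eqref{eq:3d} fails for some Lipschitz set $U\subset\R^3$.
\item If $\max\{p,p'\}>\max\{4,\frac2{1-s}\}$, then \eqref{eq:3d} fails for some convex $\O\subset\R^3$ with $U=\O_{-\d}$.
\end{enumerate}
\end{theo}

By a \emph{cone} we mean the epigraph $\Co$ of a Lipschitz function that is positively homogeneous of degree one. The first step is a reduction to cones.

\begin{lem}\label{le:blow}
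Suppose that $U$ coincides with a cone $\Co$ near the origin, and that \eqref{eq:hodge} does not fail in $L^p(\O,\Lambda^k)$. Then $\Pi_\Co$ is bounded on $L^p$ and on $L^{p'}$.
\end{lem}

\begin{proof}
The three subspaces in \eqref{eq:hodge} are closed for every $p$, so the projection onto $E^p$ is bounded. By uniqueness in $L^{\min\{2,p\}}$, it agrees with $\Pi^\d$ on $L^2\cap L^p$. Since $\Pi^\d f=\Pi^\d(\chi_\O f)$, the operator $\Pi^\d$ is bounded on $L^p(\Rn)$.

For $\l\ge1$ put $m_\l(\xi)=\l^{1-s}\widehat Q(\l\xi)$. By \eqref{eq:Q}, $m_\l$ is comparable to $(\l^{-1}+|\xi|)^{s-1}$ and tends to $|2\pi\xi|^{s-1}$ as $\l\to\infty$. Conjugating $\Pi^\d$ by a dilation gives the orthogonal projection $\Pi^{(\l)}$ onto the closure of $d\,m_\l(D)C_c^\infty(\l U)$, with the same $L^p$ norm. Let $f\in L^2\cap L^p$, and let $v$ be a weak $L^2$ limit point of $v_\l=\Pi^{(\l)}f$ as $\l\to\infty$. Then $dv=0$ and $\|v\|_{L^p}\le C\|f\|_{L^p}$. For each test form $\phi$ and all large $\l$,
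\[
\langle f-v_\l,d\,m_\l(D)\phi\rangle=0\ \text{ if }\supp\phi\subset\Co,\qquad\langle v_\l,m_\l(D)^{-1}\phi\rangle=0\ \text{ if }\supp\phi\subset\Co^e.
\]
The second factors converge in $L^2$ to $d^s\phi$ and $|D|^{1-s}\phi$. So $f-v\perp Y(\Co)$, and $v\in Y(\Co)$ by Lemma~\ref{le:epi}. Thus $v=\Pi_\Co f$. The bound on $L^{p'}$ follows by duality.
\end{proof}

Next we add a variable $t>0$. Let $\mathbb L$ be the space of $k$-forms on $\R^{n+1}_+$ that are square integrable with weight $t^{1-2s}$. For $O\subset\Rn$ open, let $\mathcal E(O)$ be the closure in $\mathbb L$ of the forms $d\Psi$, where $\Psi$ is smooth up to $t=0$ and has compact support in $\R^{n+1}_+\cup(O\times\{0\})$. Let $P_O$ be the orthogonal projection onto $\mathcal E(O)$. By Lemma~\ref{le:ext},
\begin{equation}\label{eq:ext}
P_O=P_\emptyset+\mathcal X\,\Pi_O\,\mathcal X^*
\end{equation}
for an explicit extension operator $\mathcal X$.

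Let $\Sigma=S^n\cap\R^{n+1}_+$; all norms on $\Sigma$ carry the weight $t^{1-2s}$. Given a cone $\Co$, let $\mathcal D$ be the space of smooth $(k-1)$-forms on $\overline\Sigma$ with compact support in $\Sigma\cup(\Co\cap S^{n-1})$, and let $\bar d$ be the $L^2$ closure of $d$ on $\mathcal D$. Put
\[
\kappa=n+2-2s-2k,\qquad\l_p=\frac n2-\frac np.
\]
The next lemma turns an $L^p$ bound with an unknown constant into a spectral gap with an explicit one. The separation of variables for forms on cones is classical; see Cheeger \cite{Ch}.

\begin{lem}\label{le:gap}
If $p>2$ and $\Pi_\Co$ is bounded on $L^p$, then
\begin{equation}\label{eq:gap}
\|d\a\|^2\ge\Big(\l_p^2-\frac{\kappa^2}4\Big)\dist(\a,\ker\bar d)^2\qquad\text{for all }\a\in\mathcal D.
\end{equation}
\end{lem}

\begin{proof}
Let $\zeta\in C_c^\infty(\R^{n+1}_+)$ be a $k$-form, and let $\zeta_r$ have coefficients $r^{s-1-n/2}\zeta(\cdot/r)$, so that $\|\zeta_r\|=\|\zeta\|$. Since $P_\emptyset$ commutes with translations in $x$, all $x$-derivatives of $P_\emptyset\zeta$ lie in $\mathbb L$. So $P_\emptyset\zeta$ is a bounded function of $x$ with values in $L^2(t^{1-2s}dt)$, and $|\langle P_\emptyset\zeta,\zeta_r\rangle|\le Cr^{n/2}$. By Lemma~\ref{le:ext}, $\mathcal X^*\zeta\in L^p$ and $\|\mathcal X^*\zeta_r\|_{L^{p'}}=Cr^{\l_p}$. Hence \eqref{eq:ext} gives
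\begin{equation}\label{eq:corr}
|\langle P_\Co\zeta,\zeta_r\rangle|\le Cr^{\l_p},\qquad0<r<1.
\end{equation}

We now compute the left side. Use polar coordinates with radius $e^\tau$. A form $d\tau\wedge A+B$, with $A(\tau),B(\tau)$ forms on $\Sigma$, has squared norm $\int e^{\kappa\tau}(\|A\|^2+\|B\|^2)\,d\tau$. We identify it with the pair $e^{\kappa\tau/2}(A,B)$; then $\zeta\mapsto\zeta_r$ is a translation in $\tau$. Take the Fourier transform in $\tau$, with variable $y$, and put $z=2\pi iy-\kappa/2$. The differential of $\Psi_1+d\tau\wedge\Psi_0$ becomes $(z\a_1-d\a_0,d\a_1)$, where $\a_i$ is the transform of $e^{\kappa\tau/2}\Psi_i$. This equals $(z\a,d\a)$ with $\a=\a_1-d\a_0/z\in\mathcal D$. Conversely, all products $\Psi=\chi(\tau)\a$ with $\chi\in C_c^\infty(\R)$ and $\a\in\mathcal D$ are admissible. So $P_\Co$ acts, for a.e.\ $y$, as the projection onto the graph $\{(z\a,\bar d\a)\}$. For a $k$-form $b\in C_c^\infty(\Sigma)$, the projection of $(0,b)$ corresponds to $\a=(|z|^2+\mathcal A)^{-1}\bar d^*b$, where $\mathcal A=\bar d^*\bar d$.

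Let $\zeta=(0,\rho(\tau)b)$ with $0\le\rho\in C_c^\infty(0,1)$ and $\int\rho=1$. Let $\mu_b$ be the spectral measure of $\mathcal A$ for the vector $\bar d^*b$; it has no atom at $0$. Put $\l(m)=(m+\kappa^2/4)^{1/2}$. The inverse transform of $(4\pi^2y^2+\l^2)^{-1}$ is $e^{-\l|\tau|}/(2\l)$, so for $r=e^{-T}$,
\[
\langle P_\Co\zeta,\zeta_r\rangle=\iiint\rho(\tau)\rho(\tau'+T)\frac{e^{-\l(m)|\tau-\tau'|}}{2\l(m)}\,d\tau\,d\tau'\,d\mu_b(m)\ge\int\frac{e^{-\l(m)(T+1)}}{2\l(m)}\,d\mu_b(m).
\]
Comparing with \eqref{eq:corr} as $T\to\infty$, we find that $\mu_b$ vanishes on $I=(0,\l_p^2-\kappa^2/4)$. If $\a$ lies in the spectral subspace of $I$, it follows that $\langle b,\bar d\a\rangle=\langle\bar d^*b,\a\rangle=0$ for all $b$. So $\bar d\a=0$, and hence $\a=0$. Thus $\mathcal A$ has no spectrum in $I$, which gives \eqref{eq:gap}.
\end{proof}

It remains to find a cone with a small gap. For the curl in $\R^3$ it is the region above a very steep saddle.

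\begin{prop}\label{prop:cone}
Let $1\le k\le n$, $\kappa<1$ and $\l_p>\frac12\max\{1,|\kappa|\}$. There is a cone $\Co$, smooth away from its vertex, such that $\Pi_\Co$ is unbounded on $L^p$. If $k=n$, it can be taken convex.
\end{prop}

\begin{proof}
Put $a=k-1$, so that $\kappa=n-2s-2a$. On $\overline\Sigma$ use the coordinates $x_n=\cos\theta$ and $(x',t)=\omega\sin\theta$, where $\omega$ ranges over the closure of the hemisphere $\Sigma'=S^{n-1}\cap\{t>0\}$. We give $\Sigma'$ the weight $t^{1-2s}$ as well. If $\a_1(\theta)$ is a family of $a$-forms on $\Sigma'$, then both $\a_1$ and $d\theta\wedge\a_1$ have squared norm
\begin{equation}\label{eq:slice}
\int_0^\pi\|\a_1(\theta)\|_{\Sigma'}^2\sin^\kappa\theta\,d\theta.
\end{equation}

\emph{Part 1. A harmonic form on $\Sigma'$.} Identify $\overline{\Sigma'}$ stereographically with the closed unit ball of $\R^a_y\times\R^{n-1-a}_z$, and let $W=\partial\Sigma'\cap\{|y|<\frac12\}$. Let $\mathcal D_W$ denote the smooth forms with compact support in $\Sigma'\cup W$. Take $\Theta_0=\chi_1(y)\,dy$ and $\Theta_0'=\chi_2(z)\,dz$, where $dy,dz$ are the volume forms and the $\chi_i$ are bump functions of integral one supported in the balls of radius $\frac14$ about $0$. In dimension zero these forms are the constant $1$. Both are closed, $\Theta_0\in\mathcal D_W$, and $\Theta_0'$ vanishes on $W$. The functional $\int_{\Sigma'}\cdot\wedge\Theta_0'$ is bounded on the weighted $L^2$ space, because $t^{2s-1}$ is integrable. It vanishes on $d\mathcal D_W$ by Stokes' theorem, but not on $\Theta_0$. So the component of $\Theta_0$ orthogonal to $d\mathcal D_W$ is nonzero. Let $\Theta$ be this component, normalized to $\|\Theta\|_{\Sigma'}=1$. By construction, $\Theta$ is a limit of closed forms $\Theta_1\in\mathcal D_W$.

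\emph{Part 2. A one-dimensional quotient.} Consider smooth functions $f$ on $[0,\pi]$ that are constant near $0$ and vanish near $\pi$. We claim that
\[
\inf_f\frac{\int_0^\pi f'^2\sin^\kappa\theta\,d\theta}{\int_0^\pi f^2\sin^\kappa\theta\,d\theta}\le\frac{\max\{1-\kappa^2,0\}}4.
\]
If $\kappa\le-1$, the denominator is infinite whenever $f(0)\ne0$. If $|\kappa|<1$, the function $f_0=\cos^{1-\kappa}(\theta/2)$ satisfies
\[
\sin^\kappa\theta\,f_0'=-2^{\kappa-1}(1-\kappa)\sin^{1+\kappa}(\theta/2),\qquad-(\sin^\kappa\theta\,f_0')'=\frac{1-\kappa^2}4\sin^\kappa\theta\,f_0.
\]
Integrating by parts, its quotient is $(1-\kappa^2)/4$. Approximate $f_0'$ in $L^2(\sin^\kappa\theta\,d\theta)$ by functions in $C_c^\infty(0,\pi)$. Their primitives vanishing at $\pi$ converge uniformly to $f_0$, since $\sin^{-\kappa}\theta$ is integrable. This proves the claim.

By the hypothesis on $\l_p$, we can therefore choose $f$, $\Theta_1$ and a small $\e>0$ such that $f$ is constant on $[0,\e]$, vanishes on $[\pi-2\e,\pi]$, and
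\begin{equation}\label{eq:viol}
\|\Theta_1\|_{\Sigma'}^2\int_0^\pi f'^2\sin^\kappa\theta\,d\theta<\Big(\l_p^2-\frac{\kappa^2}4\Big)\langle\Theta_1,\Theta\rangle_{\Sigma'}^2\int_\e^\pi f^2\sin^\kappa\theta\,d\theta.
\end{equation}

\emph{Part 3. The cone.} Let $\vartheta:\partial\Sigma'=S^{n-2}\to[\e,\pi-\e]$ be smooth, equal to $\e$ off $W$ and to $\pi-\e$ on $\supp\Theta_1\cap\partial\Sigma'$. Define
\[
\Co=\{x_n>|x'|\cot\vartheta(x'/|x'|)\},\qquad\text{so that}\qquad\Co\cap S^{n-1}=\{\theta<\vartheta(\omega)\}.
\]
If $k=n$, then $W=\emptyset$ and $\Co$ is convex.

For an $a$-form $\a=\a_1+d\theta\wedge\a_0$ on $\Sigma$, put $\ell_\a(\theta)=\langle\a_1(\theta),\Theta\rangle_{\Sigma'}$. By \eqref{eq:slice}, $\int\ell_\a^2\sin^\kappa\theta\,d\theta\le\|\a\|^2$. Let $\a\in\mathcal D$. For $\theta>\e$ we have $\a_0(\theta)\in\mathcal D_W$, so
\[
\ell_\a'(\theta)=\langle\partial_\theta\a_1-d\a_0,\Theta\rangle_{\Sigma'}.
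\]
Here $\partial_\theta\a_1-d\a_0$ is the $d\theta$ component of $d\a$. Also $\ell_\a=0$ near $\pi$, because $-e_n\notin\Co$. Since $\kappa<1$, the Cauchy--Schwarz inequality and \eqref{eq:slice} give $\sup_{(\e,\pi)}|\ell_\a|\le C_\e\|d\a\|$. By approximation, $\ell_\a=0$ a.e.\ on $(\e,\pi)$ for every $\a\in\ker\bar d$. Consequently
\begin{equation}\label{eq:dist}
\dist(\a,\ker\bar d)^2\ge\int_\e^\pi\ell_\a^2\sin^\kappa\theta\,d\theta,\qquad\a\in\mathcal D.
\end{equation}

If $a=0$, take $\a=f(\theta)\Theta_1$. If $a\ge1$, write $\Theta_1=d\Xi$ with $\Xi$ smooth on $\overline{\Sigma'}$, and take $\a=f(\theta)\,d(\chi(\theta)\Xi)$, where $\chi$ is smooth, vanishes near $0$ and equals $1$ for $\theta\ge\e/2$. In both cases $\a\in\mathcal D$, $d\a=f'\,d\theta\wedge\Theta_1$, and $\ell_\a=f\langle\Theta_1,\Theta\rangle_{\Sigma'}$ on $(\e,\pi)$. By \eqref{eq:viol} and \eqref{eq:dist}, this form violates \eqref{eq:gap}, and Lemma~\ref{le:gap} concludes the proof.
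\end{proof}

\begin{proof}[Proof of Theorem \ref{th:sharp}]
Since Lemma~\ref{le:blow} gives bounds on both $L^p$ and $L^{p'}$, we may assume $p>2$.

\emph{Part a).} The choice of $k$ gives $-1\le\kappa<1$, and $p>\frac{2n}{n-1}$ means $\l_p>\frac12$. Let $\Co$ be the cone of Proposition~\ref{prop:cone}. The set $U=\Co\cap B_1$ is Lipschitz, and Lemma~\ref{le:blow} shows that \eqref{eq:hodge} fails. For $n=3$ we have $k=2$, and \eqref{eq:hodge} is \eqref{eq:3d}.

\emph{Part b).} For $n=k=2$ we have $\kappa=-2s$, and the hypothesis of Proposition~\ref{prop:cone} reads $p>\max\{4,\frac2{1-s}\}$. Let $\Co\subset\R^2$ be the resulting convex sector. Fix $\chi\in C_c^\infty(\R)$ with $\|\chi\|_{L^2}=1$, and define $L^2$ isometries from forms on $\R^2$ to forms on $\R\times\R^2$ by $\iota_Rf(z,x)=R^{-1/2}\chi(z/R)f(x)$. For test forms $\phi$, Plancherel's theorem gives
\[
\|d^s\iota_R\phi-\iota_Rd^s\phi\|_{L^2}+\big\||D|^{1-s}\iota_R\phi-\iota_R|D|^{1-s}\phi\big\|_{L^2}\to0\qquad\text{as }R\to\infty.
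\]
Hence $\iota_R^*\Pi_{\R\times\Co}\iota_Rf\to\Pi_\Co f$ in $L^2$, both for $f=d^s\phi$ with $\supp\phi\subset\Co$ and for $f=|D|^{1-s}\phi$ with $\supp\phi\subset\Co^e$. All planar $2$-forms are closed, so these $f$ span a dense subspace by Lemma~\ref{le:epi}, and the convergence holds for all $f\in L^2$. The product of the $L^p$ operator norms of $\iota_R$ and $\iota_R^*$ does not depend on $R$. Therefore $\Pi_{\R\times\Co}$ is unbounded on $L^p(\R^3,\Lambda^2)$. Take $U=(\R\times\Co)\cap B_1$ and $\O=U_\d$. Both sets are convex, $\O_{-\d}=U$, and Lemma~\ref{le:blow} applies.
\end{proof}

\section{Conclusions}

In $\R^3$, the two natural boundary conditions lead to the same optimal range $[\frac32,3]$ over Lipschitz sets, for different reasons. Under the normal condition the decomposition is the classical one. Under the volume constraint it is truly nonlocal, and it can fail on convex sets, where the classical one holds for every $p$.

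Some questions are not settled here. The sets in Theorem~\ref{th:sharp}~a) need not be of the form $\O_{-\d}$. Within that smaller class of Lipschitz sets, our results only place the threshold in $\R^3$ between $3$ and $\max\{4,\frac2{1-s}\}$. In each dimension optimality is proved for one degree, and other degrees may allow a wider range. Finally, $p_0$ does not depend on $\d$, but we have not tracked the constants as $\d\to0$.

\appendix
\section{Auxiliary results}

\begin{lem}\label{le:epi}
If $O\in\U_L$ and $v\in L^2(\Rn,\Lambda^k)$ satisfies \eqref{eq:Y}, then $v\in Y(O)$.
\end{lem}

\begin{proof}
Convolving with mollifiers supported in $K$, we may assume that the closed form $J=|D|^{1-s}v$ lies in every $H^m$ and is supported in $\overline O+\e e_n$ for some $\e>0$. The form $F=\int_0^Te_n\lrcorner\,\tau_{te_n}J\,dt$ has the same two properties, and $dF=J-\tau_{Te_n}J$ by Cartan's formula. Cutting $F$ off at infinity shows that $v-\tau_{Te_n}v=d^sF\in Y(O)$. These forms converge weakly to $v$ as $T\to\infty$.
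\end{proof}

The last lemma is a version for forms of the Caffarelli--Silvestre extension \cite{CS}; compare \cite{LP}. We use the notation of Section~\ref{se:sharp}.

\begin{lem}\label{le:ext}
There is a bounded operator $\mathcal X:L^2(\Rn,\Lambda^k)\to\mathbb L$ such that \eqref{eq:ext} holds for every open $O$. If $\zeta\in C_c^\infty(\R^{n+1}_+)$, then $\mathcal X^*\zeta\in L^q$ for all $1<q<\infty$, and $\mathcal X^*\zeta_r=r^{-n/2}(\mathcal X^*\zeta)(\cdot/r)$.
\end{lem}

\begin{proof}
Let $\phi$ be the positive multiple of $t^sK_s(t)$, with $K_s$ the modified Bessel function, for which $\int_0^\infty t^{1-2s}(\phi^2+\phi'^2)\,dt=1$. It solves $(t^{1-2s}\phi')'=t^{1-2s}\phi$, all solutions independent of it grow exponentially, and $b_s=-\lim_{t\to0}t^{1-2s}\phi'(t)$ is positive and finite. Define
\[
\mathcal Xv=B+dt\wedge A,\qquad B=\phi(t|D|)|D|^{1-s}v,\qquad A=\phi'(t|D|)|D|^{-s}d^*v.
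\]
By Plancherel's theorem, $\mathcal X$ is bounded, and it is isometric on closed forms. The scaling law follows from the formula. The symbols satisfy Mikhlin's condition uniformly for $t$ in compact subsets of $(0,\infty)$, so $\mathcal X^*\zeta\in L^q$.

If $dv=0$, then, with $d$ and $d^*$ acting in $x$,
\begin{equation}\label{eq:sys}
dB=0,\qquad\partial_tB=dA,\qquad d^*A=0,\qquad\partial_t(t^{1-2s}A)=t^{1-2s}d^*B.
\end{equation}
Let $\Psi=\Psi_1+dt\wedge\Psi_0$ be smooth and compactly supported in the closed half-space. Integrating by parts with the last two equations, we get
\begin{equation}\label{eq:green}
\langle\mathcal Xv,d\Psi\rangle=b_s\langle v,d^s\Psi_1(\cdot,0)\rangle.
\end{equation}
In particular $\mathcal Xv\perp\mathcal E(\emptyset)$.

Conversely, a closed form $B+dt\wedge A\in\mathbb L$ orthogonal to $\mathcal E(\emptyset)$ satisfies \eqref{eq:sys}. Then $\partial_t(t^{1-2s}\partial_tB)=t^{1-2s}|D|^2B$ and $|D|^2A=d^*\partial_tB$. Solving these equations in Fourier variables shows that the form equals $\mathcal Xv$ for a closed $v\in L^2$. This applies to $d\Psi-P_\emptyset d\Psi$, and \eqref{eq:green} identifies the corresponding $v$ as $b_sd^s\Psi_1(\cdot,0)$. Hence $\mathcal E(O)$ is the orthogonal sum of $\mathcal E(\emptyset)$ and $\mathcal XY(O)$, which is \eqref{eq:ext}.
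\end{proof}

\end{document}
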